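\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{note}[theo]{Notation}
\renewcommand{\P}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\K}{K_{\P}^{\star}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\uCom}{uCom}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\MagCom}{MagCom}
\DeclareMathOperator{\D}{D}
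\title{Free unstable algebras over an operad: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\P$ be an operad with a symmetric operation $\star$. Ikonicoff showed that the free $\star$-unstable $\P$-algebra on an unstable module $M$ is a free $\P$-algebra when $\star$ is central and $M$ is connected and reduced. We give a structure theorem for this algebra which needs none of the three hypotheses, and which also holds over the full Steenrod algebra at odd primes. We deduce a necessary and sufficient condition on $(\P,\star,M)$ for the algebra to be free. We then show that the free unstable algebra functor satisfies a Poincar\'e--Birkhoff--Witt theorem exactly when it preserves monomorphisms, and we apply this to level algebras and to commutative non-associative algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
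This paper describes the unstable algebra generated by an arbitrary unstable module, when the products are governed by an arbitrary operad.

Let $\P$ be an operad over the field $\F$ with $q$ elements, and let $\star\in\P(q)^{\Sg_q}$. Write $\psi x=\star(x,\dots,x)$, and let $P_0$ be the top Steenrod operation, so that $P_0=Sq_0$ when $q=2$. Following Ikonicoff \cite{I1,I2}, a $\P$-algebra in unstable modules is called $\star$-unstable if $P_0=\psi$ on it. Every unstable module $M$ generates a free such algebra $\K(M)$. For unital commutative algebras, this is the algebra $U(M)$ of Steenrod and Epstein \cite{SE}.

The main theorem of \cite{I1} (Theorem 6.11 there) concerns $q=2$. It says that $\K(M)$ is the free $\P$-algebra on $\Sigma\Omega M$, provided that $\star$ is central and that $M$ is connected and reduced. The sequel \cite{I2}, which is the most general result known to us, proves the same statement for the algebra of reduced $q$-th powers. It keeps the three hypotheses and has no Bockstein. Here we remove the hypotheses, and we treat both the reduced powers and the full Steenrod algebra at an odd prime.

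A $\P$-algebra is $\star$-compatible if $\psi$ is an endomorphism of it. Let $C(V)$ be the free $\star$-compatible algebra on $V$. We call $\star$ \emph{weakly central} if $C(V)$ is always the free $\P$-algebra $S(\P,V)$. The \emph{height} $h$ of $\star$ is the least $k$, possibly infinite, such that $\psi^kx=0$ in $C(\F x)$ for an even generator $x$. Finally, let $QM=M/P_0M$, and let $Q_kM$ be the image of $\ker P_0^k$ in $QM$. Without Bockstein, $QM=\Sigma\Omega M$ and all elements count as even.

\begin{theointro}[Theorem \ref{structure}]
For all $\P$, $\star$ and $M$, there is an isomorphism of graded $\P$-algebras
$$\K(M)\cong C(M^0\oplus QM)\big/\big(\psi x-x,\ \psi^kv\ :\ x\in M^0,\ k\ge1,\ v\in Q_kM\big).$$
After passing to the graded object of a natural filtration of $\K(M)$, it becomes natural in $M$ and compatible with the Steenrod operations.
\end{theointro}

This settles the question of freeness.

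\begin{theointro}[Theorem \ref{free}]
Let $\P\ne0$. The graded $\P$-algebra $\K(M)$ is free if and only if $S(\P,QM)$ is $\star$-compatible and one of the following holds:
\begin{itemize}
\item $h=\infty$, and $M$ is connected and reduced;
\item $h<\infty$, and every even element of $\ker P_0$ lies in $P_0^{h-1}M$.
\end{itemize}
\end{theointro}

In particular, the conclusion of Ikonicoff's theorem holds for all connected reduced modules if and only if $\star$ is weakly central, and the single module $F(2)$ detects this (Corollary \ref{sharp}). Weak centrality is strictly weaker than centrality (Remark \ref{strict}). We also prove that the kernel of $M\to\K(M)$ is $P_0^hM$ if $h$ is finite, and zero otherwise (Proposition \ref{embed}).

For $q=2$, the algebra $U(M)$ has a classical second description, as a filtered deformation of the exterior algebra on $M$ (see \cite{MP}). The operadic analogue of the exterior algebra is $L(M)=C(M)/(\psi M)$. We determine when this description survives.

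\begin{theointro}[Theorem \ref{pbw}]
The natural surjection $L(M)\to\gr\K(M)$ is an isomorphism for every $M$ if and only if $\K$ preserves monomorphisms. This happens if and only if $\star$ is regular in the sense of Definition \ref{regular}, a condition which does not involve the Steenrod algebra.
\end{theointro}

As an application, we compute the free unstable level algebra on any unstable module, up to filtration. We do the same for the free operad on one commutative product, where $\star$ is not even weakly central.

Several ideas below come from earlier work. Viewing $\K(M)$ as a construction on modules over a polynomial ring in one variable is the approach of \cite{I2}. Splitting such a module into cyclic ones is classical \cite{W}, and for commutative algebras it leads to the form familiar from Borel's theorem on Hopf algebras \cite{MM}. Lemma \ref{jacobi} uses the usual Jacobi-type criterion for filtered deformations (see \cite{SW}). Dotsenko and Tamaroff \cite{DT} characterise a different Poincar\'e--Birkhoff--Witt property, which asks for a natural isomorphism without passing to a graded object.

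\begin{note}
Throughout, $\F$ has order $q$ and characteristic $p$. We fix an operad $\P\neq0$ in $\F$-vector spaces and an operation $\star\in\P(q)^{\Sg_q}$. Nothing is assumed about $\P(0)$ or $\P(1)$. We refer to \cite{LV} for operads and to \cite{S} for unstable modules.
\end{note}

\section{\texorpdfstring{$\star$-unstable $\P$}{Star-unstable P}-algebras at all primes}
In this section, we fix conventions that cover the cases with and without Bockstein, and we construct $\K(M)$.

\begin{note}
We work in either of two settings. In both, $\U$ denotes the category of unstable $\A$-modules.
\begin{itemize}
\item[(S1)] $\A$ is the algebra of reduced $q$-th powers \cite{K}, with $P^i$ of degree $i(q-1)$. Instability means that $P^ix=0$ for $i>|x|$, and $P_0x=P^{|x|}x$. There are no signs, and every element is declared even. For $q=2$ this is the setting of \cite{I1}, with $P^i=Sq^i$.
\item[(S2)] $q=p$ is odd and $\A$ is the mod $p$ Steenrod algebra. Instability means that $\beta^\epsilon P^ix=0$ for $2i+\epsilon>|x|$. Parity is the degree modulo $2$, and the Koszul sign rule applies. We set $P_0x=P^{|x|/2}x$ for $x$ even, and $P_0x=0$ for $x$ odd.
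\end{itemize}
An unstable module $M$ is \emph{connected} if $M^0=0$. We call it \emph{reduced} if $P_0$ is injective on its even part. In general $M=M^0\oplus M^+$ in $\U$, where $M^+$ is the part of positive degree, and $P_0$ is the identity on $M^0$.

A \emph{superspace} is a $\mathbb Z/2$-graded vector space, with zero odd part in (S1). All $\P$-algebras are taken in superspaces, and linear maps preserve parity. The word \emph{graded} refers to an additional degree in $\mathbb N$, as for unstable modules.

The ideal $(X)$ generated by a subspace $X$ of a $\P$-algebra $A$ is spanned by the elements $\mu(a_1,\dots,a_n,x)$ with $x\in X$. The $a_i$ may be taken in any subspace that generates $A$. If $A$ is a $\P$-algebra in $\U$ and $X$ is a submodule, then $(X)$ is a submodule by the Cartan formula.
\end{note}

For $a$ of pure parity in a $\P$-algebra, put $\psi a=\star(a,\dots,a)$. This is zero for odd $a$, since $\star$ is symmetric. It is linear on even elements, because $p$ divides $\binom qi$ for $0<i<q$ and $\lambda^q=\lambda$ in $\F$. We extend $\psi$ to a linear map, which commutes with all morphisms of $\P$-algebras.

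\begin{lemm}\label{steenrod}
Let $A$ be a $\P$-algebra in $\U$. Then $P_0$ is a $\P$-algebra endomorphism of $A$. For $\xi=\psi$ and for $\xi=P_0$, one has
$$P^i\xi=\xi P^{i/q},\qquad\text{and in (S2)}\qquad\beta\xi=0,$$
where $P^{i/q}=0$ if $q\nmid i$. The relations for $P_0$ hold in every unstable module.
\end{lemm}
\begin{proof}
Expand $P_0\mu(a_1,\dots,a_n)$ by the Cartan formula. If all the $a_j$ are even, instability leaves only $\mu(P_0a_1,\dots,P_0a_n)$. If some $a_j$ is odd, both expressions vanish.

It suffices to check the relations on an even element $a$. In the Cartan expansion of $P^i\star(a,\dots,a)$, each non-constant tuple $(i_1,\dots,i_q)$ has an $\Sg_q$-orbit of size divisible by $p$. This gives $P^i\psi a=\psi P^{i/q}a$. Likewise $\beta\psi a=p\star(\beta a,a,\dots,a)=0$.

The relations for $P_0$ are standard (compare \cite[\S1.7]{S}). Write $P_0a=P^ba$. For $i<qb$, the Adem relation expresses $P^iP^ba$ through the terms $P^{i+b-j}P^ja$ with $qj\le i$. Instability kills those with $qj<i$, and the term with $qj=i$ has coefficient $1$. The case $i\ge qb$ and the equality $\beta P_0a=0$ follow from instability.
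\end{proof}

\begin{defi}[see \cite{I1,I2} for (S1)]
A $\P$-algebra in $\U$ is \emph{$\star$-unstable} if $\psi=P_0$ on it. For $M\in\U$, set
$$\K(M)=S(\P,M)\big/\big(\psi t-P_0t:t\in S(\P,M)\big).$$
\end{defi}
By Lemma \ref{steenrod}, the image of $\psi-P_0$ is a submodule, and hence so is the ideal it generates. Thus $\K(M)$ is the free $\star$-unstable $\P$-algebra on $M$. The same lemma shows that $QM=M/P_0M$ is an unstable module. It is connected.

\section{Weakly central operations}
In this section, we compare weak centrality with centrality, and we express $\K(M)$ in terms of the pair $(M,P_0)$ alone.

\begin{defi}\leavevmode
\begin{itemize}
\item A $\P$-algebra is \emph{$\star$-compatible} (see \cite[Definition 5.2]{I1}) if all its \emph{defects}
$$\psi\mu(a_1,\dots,a_n)-\mu(\psi a_1,\dots,\psi a_n),\qquad n\ge0,\ \mu\in\P(n),$$
vanish. For $n=0$ this says that $\psi$ fixes the constants.
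\item The operation $\star$ is \emph{weakly central} if every $\P$-algebra is $\star$-compatible.
\item $C(V)$ is the quotient of $S(\P,V)$ by the ideal generated by its defects. It is the free $\star$-compatible algebra on the superspace $V$.
\item The \emph{height} $h\in\mathbb N\cup\{\infty\}$ is the infimum of the $k$ such that $\psi^kx=0$ in $C(\F x)$, with $x$ even.
\end{itemize}
\end{defi}

In \cite{I1,I2}, $\star$ is called central if every $\mu\in\P(n)$ satisfies
\begin{equation}\tag{E}\label{E}
\star(\mu,\dots,\mu)=\mu(\star,\dots,\star)\,\sigma,
\end{equation}
where $\sigma\in\Sg_{qn}$ transposes a $q\times n$ array of inputs.

\begin{prop}\label{weak}
If \eqref{E} holds for all $\mu$ in a generating set of $\P$, then $\star$ is weakly central. In (S1), $\star$ is weakly central if and only if, for all $\mu$ in a generating set, \eqref{E} holds in the coinvariants $\P(qn)_{(\Sg_q)^n}$. Here the $j$-th factor $\Sg_q$ permutes the $j$-th inputs of the $q$ copies of $\mu$.
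\end{prop}
\begin{proof}
Since $\psi$ is linear, the operations whose defects vanish in a given algebra form a suboperad. So it suffices to consider generators. Evaluate \eqref{E} on $q$ copies of $(a_1,\dots,a_n)$. If all the $a_j$ are even, we find that the defect is zero. If one of them is odd, we find that both terms of the defect are zero.

In (S1), the universal defect of $\mu$ lies in the part of $S(\P,\F x_1\oplus\dots\oplus\F x_n)$ in which each $x_j$ occurs $q$ times. That part is $\P(qn)_{(\Sg_q)^n}$, and the defect is the class of the difference of the two sides of \eqref{E}.
\end{proof}

\begin{rema}\label{strict}
Centrality is presented as the minimal hypothesis in \cite[Remark 7.4]{I1} and \cite[\S6]{I2}, but passing to coinvariants does weaken it. Take $q=2$, the non-unital associative operad, and $\star(a,b)=ab+ba$. Then $\psi=0$, so $\star$ is weakly central, while \eqref{E} fails for the product.

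Note also that \eqref{E}, unlike the vanishing of defects, is not additive in $\mu$. In the operad $\Lev$ of level algebras it holds for $\nu_1=\star\circ_1\star$ and $\nu_2=\star\circ_2\star$. It fails for $\nu_1+\nu_2$, because $\star(\nu_1,\nu_2)\ne\star(\nu_2,\nu_1)$. By Proposition \ref{weak}, the generator of $\Lev$ is nevertheless weakly central, which is all that is needed.
\end{rema}

The \emph{weight} of $\mu(v_1,\dots,v_n)\in S(\P,V)$ is $n$. If $V$ is given as a direct sum, there is also a weight in each summand.

\begin{lemm}\label{weights}\leavevmode
\begin{enumerate}
\item All these weight gradings pass to $C(V)$.
\item If $\psi$ is the identity on $\P(0)$, then the kernel of $S(\P,V)\to C(V)$ lies in weights $\ge q$. In particular $h\ge1$.
\item Let $0\ne v\in V$. If $v$ is even, then $\psi^kv\neq0$ in $C(V)$ if and only if $k<h$. If $v$ is odd, then $v\ne0$ in $C(V)$ if and only if $0<h$.
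\end{enumerate}
\end{lemm}
\begin{proof}
The map $\psi$ multiplies weights by $q$, and defects are multilinear. So the defects are spanned by homogeneous ones, whose weights are multiples of $q$. This gives (1). Under the hypothesis of (2), the defects of weight $0$ vanish, which gives (2).

For (3), note that $C(\F v)$ is a retract of $C(V)$. This settles the even case. The weight one part of $C(\F v)$ is the quotient of $\P(1)$ by the span of the $\mu(1_\P,e)$, with $\mu\in\P(2)$ and $e$ a defect of $\P(0)$. It does not depend on the parity of $v$.
\end{proof}

\begin{defi}
A \emph{Frobenius module} is a superspace $V$ with an endomorphism $\phi$ that vanishes on the odd part. Set
$$E(V,\phi)=C(V)/(\psi v-\phi v:v\in V),\qquad L(V)=E(V,0).$$
\end{defi}
If $A$ is $\star$-compatible, the morphisms $E(V,\phi)\to A$ correspond to the linear maps $f:V\to A$ such that $f\phi=\psi f$. For central $\star$ in (S1), this is the construction $\psi_!$ of \cite[\S6]{I2}.

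\begin{prop}\label{KE}
Let $\hat\phi$ be the algebra endomorphism of $S(\P,V)$ that extends $\phi$. Then
$$E(V,\phi)=S(\P,V)/(\psi t-\hat\phi t:t\in S(\P,V)).$$
For $M\in\U$, it follows that $\K(M)=E(M,P_0)$ and that $L(M)$ is a $\P$-algebra in $\U$.
\end{prop}
\begin{proof}
Let $\pi:S(\P,V)\to A$ be a surjection of algebras. Suppose that $\psi\pi=\pi\hat\phi$. Then $\psi\pi$ is a morphism, so $A$ is $\star$-compatible, and $\psi\pi=\pi\phi$ on $V$. Conversely, suppose that these last two properties hold. Then $\psi\pi$ and $\pi\hat\phi$ are morphisms that agree on $V$, so they are equal. The two quotients therefore coincide.

For $\phi=P_0$, Lemma \ref{steenrod} gives $\hat\phi=P_0$. For $\phi=0$, the image of $\psi-\hat\phi$ is the sum of $(\psi-1)\P(0)$ and of the image under $\psi$ of the part of positive weight. Both are submodules, again by Lemma \ref{steenrod}.
\end{proof}

\section{The structure of \texorpdfstring{$\K(M)$}{K(M)}}
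In this section, we state the main results. Their proofs occupy Sections \ref{proofAB} and \ref{proofC}.

\begin{defi}
Let $M\in\U$, and let $Q_kM\subset QM$ be the image of $\ker P_0^k$.
\begin{itemize}
\item We set $B(M)=C(M^0\oplus QM)/(\psi x-x,\ \psi^kv:x\in M^0,\ k\ge1,\ v\in Q_kM)$.
\item $I^n\subset\K(M)$ is the span of the $\mu(m_1,\dots,m_r)$, with $m_i\in M$, in which at least $n$ of the $m_i$ lie in $M^+$. The $I^n$ form a decreasing filtration by submodules, and $\gr_I\K(M)=\bigoplus_nI^n/I^{n+1}$ is a $\P$-algebra in $\U$.
\end{itemize}
\end{defi}

\begin{theo}\label{structure}
For every unstable module $M$, there is an isomorphism of graded $\P$-algebras $B(M)\cong\K(M)$. Moreover, $B(M)$ is a quotient of $S(\P,M^0\oplus QM)$ in $\U$, and there is a natural isomorphism $B(M)\cong\gr_I\K(M)$ of $\P$-algebras in $\U$.
\end{theo}

\begin{theo}\label{free}
The graded $\P$-algebra $\K(M)$ is isomorphic to $S(\P,W)$ for some graded vector space $W$ if and only if the two following conditions hold.
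\begin{enumerate}
\item[(a)] $S(\P,QM)$ is $\star$-compatible. (This forces $h\ge1$.)
\item[(b)] Either $h=\infty$ and $M$ is connected and reduced, or $h<\infty$ and every even element of $\ker P_0$ lies in $P_0^{h-1}M$.
\end{enumerate}
In that case one can take $W=QM$.
\end{theo}

Recall that $F(n)$ is the free unstable module on a class $\iota_n$ of degree $n$.

\begin{coro}\label{sharp}
The following are equivalent:
\begin{enumerate}
\item $\star$ is weakly central;
\item $\K(M)\cong S(\P,QM)$ as graded $\P$-algebras for every connected reduced $M$;
\item $\K(F(2))$ is a free graded $\P$-algebra.
\end{enumerate}
\end{coro}
\begin{proof}
Theorem \ref{free} shows that (1) implies (2). Since $F(2)$ is connected and reduced, (2) implies (3).

Assume (3), so that $S(\P,QF(2))$ is $\star$-compatible. For $k\ge1$, the module $F(2)$ has a non-zero class $P^{q^{k-1}}\cdots P^1\iota_2$ of degree $q^k+1$ in (S1). In (S2) it has non-zero classes $\beta^\epsilon P^{p^{k-1}}\cdots P^1\beta\iota_2$ of degree $2p^k+1+\epsilon$, for $\epsilon=0,1$. These degrees are not multiples of $q$, so the classes survive in $QF(2)$. Hence $S(\P,QF(2))$ contains a copy of the free $\P$-algebra on any finite-dimensional superspace, and (1) follows.
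\end{proof}

For a Frobenius module $(V,\phi)$, let $F_n\subset E(V,\phi)$ be the image of the part of $C(V)$ of weight at most $n$. Write $\gr E(V,\phi)=\bigoplus_nF_n/F_{n-1}$. Since $\psi v=\phi v\in F_{q-1}$, the natural surjection $C(V)\to\gr E(V,\phi)$ induces a surjection
$$\theta_V:L(V)\to\gr E(V,\phi).$$
For an unstable module $M$, the map $\theta_M:L(M)\to\gr\K(M)$ is a morphism of $\P$-algebras in $\U$.

\begin{defi}\label{regular}
For a superspace $T$ and an even space $X$, let $\rho$ be the endomorphism of the algebra $C(T\oplus X)/(\psi T)$ that fixes $T$ and sends each $x\in X$ to $\psi x$. The operation $\star$ is \emph{regular} if $\rho$ is injective for all $T$ and $X$.
\end{defi}

\begin{theo}\label{pbw}
The following are equivalent:
\begin{enumerate}
\item $\star$ is regular;
\item $\theta_M:L(M)\to\gr\K(M)$ is an isomorphism for every $M\in\U$;
\item $\K$ preserves monomorphisms.
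\end{enumerate}
If every $\P(n)$ is finite-dimensional, they are also equivalent to:
\begin{enumerate}
\item[(4)] for $M$ connected and of finite type, the Poincar\'e series of $\K(M)$ depends only on that of $M$.
\end{enumerate}
\end{theo}

\section{Proof of Theorems \ref{structure} and \ref{free}}\label{proofAB}
In this section, $M$ is a fixed unstable module, and we abbreviate $Q=QM$ and $Q_k=Q_kM$.

Since $0=Q_0\subset Q_1\subset\cdots$, we can choose a homogeneous basis $\B$ of $Q$ and lengths $\ell(b)\in\{1,2,\dots,\infty\}$ such that $\{b:\ell(b)\le k\}$ is a basis of $Q_k$ for each finite $k$. Choose homogeneous lifts $\tilde b\in M^+$ with $P_0^{\ell(b)}\tilde b=0$ whenever $\ell(b)$ is finite. Odd basis elements have length $1$.

\begin{lemm}[compare \cite{W}]\label{cyclic}
The elements $P_0^j\tilde b$, for $b\in\B$ and $0\le j<\ell(b)$, form a basis of $M^+$.
\end{lemm}
\begin{proof}
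They span $M^+$ by induction on the degree, because $P_0$ raises positive degrees. Consider a non-trivial relation among them, and let $j$ be the least exponent that occurs. The relation has the form $P_0^jy=0$. The class of $y$ in $Q$ is a non-zero combination of basis elements of length greater than $j$. But this class lies in $Q_j$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $A$ be $\star$-compatible. By Proposition \ref{KE}, a morphism $\K(M)\to A$ is the same as a linear map $f:M\to A$ with $fP_0=\psi f$. By Lemma \ref{cyclic}, such a map amounts to the following data:
\begin{itemize}
\item a linear map from $M^0$ to the fixed points of $\psi$;
\item elements $a_b=f(\tilde b)$, of the parity of $b$, with $\psi^{\ell(b)}a_b=0$ when $\ell(b)<\infty$.
\end{itemize}
These data also describe the morphisms $B(M)\to A$, because the $\psi^{\ell(b)}b$ generate the same ideal as the subspaces $\psi^kQ_k$. Both $\K(M)$ and $B(M)$ are $\star$-compatible. So there is an isomorphism $\Theta:B(M)\to\K(M)$ that is the identity on $M^0$ and sends $b$ to $\tilde b$. It preserves degrees.

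The algebra $B(M)$ is graded by the weight in $Q$. The map $\Theta$ sends the part of weight $\ge n$ into $I^n$. Its inverse sends $P_0^j\tilde b$ to $\psi^jb$, which has positive weight, so it sends $I^n$ into the part of weight $\ge n$. Thus $\Theta$ induces an isomorphism $B(M)\to\gr_I\K(M)$.

On generators, this isomorphism is given by the maps $M^0\to I^0/I^1$ and $Q\to I^1/I^2$ induced by $M\to\K(M)$. The second is well defined because $P_0M^+=\psi M^+\subset I^2$ in $\K(M)$. These maps are natural, $\A$-linear and independent of all choices. They extend to a natural morphism $S(\P,M^0\oplus Q)\to\gr_I\K(M)$ in $\U$, and we have just shown that its kernel is the ideal defining $B(M)$.
\end{proof}

The relation $\psi x=x$ in degree zero is not homogeneous for the weight, so it could kill $x$ in an unexpected way. The next lemma shows that it does not.

\begin{lemm}\label{idem}
Let $x$ be even. Then $x=0$ in $C(\F x)/(\psi x-x)$ if and only if $h<\infty$.
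\end{lemm}
\begin{proof}
If $h<\infty$, then $x=\psi^hx=0$ in the quotient. Conversely, suppose that
$$x=\sum_{n=0}^{m-1}\mu_n(x,\dots,x,\psi x-x)$$
in $C(\F x)$, with $m\ge1$ and $\mu_n\in\P(n+1)$. Apply the endomorphism of $C(\F x)$ that sends $x$ to $y=x+\psi x+\dots+\psi^mx$. We get
$$y=\sum_{n=0}^{m-1}\mu_n(y,\dots,y,\psi^{m+1}x-x).$$
Compare the components of weight $q^m$. On the left we find $\psi^mx$. On the right, the terms whose last argument is $\psi^{m+1}x$ have larger weight. A term whose last argument is $x$ has weight $q^m$ only if $q^m-1$ is a sum of $n$ powers of $q$. Taking sums of digits in base $q$, this requires $n\ge m(q-1)\ge m$, which is excluded. Hence $\psi^mx=0$.
\end{proof}

\begin{prop}\label{embed}
The kernel of $M\to\K(M)$ is $P_0^hM$ if $h<\infty$, and is zero if $h=\infty$. In particular, every unstable module embeds in a $\star$-unstable $\P$-algebra if and only if $h=\infty$.
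\end{prop}
\begin{proof}
Since $M^0$ and $M^+$ are summands of $M$ in different degrees, we may treat them separately. Every line in $M^0$ is a summand of $M$, so Lemma \ref{idem} settles the case of $M^0$.

Let $M$ be connected. Then $B(M)$ is graded by the weights in the lines $\F b$. The basis elements $P_0^j\tilde b$, with $j<\ell(b)$, are sent to the elements $\psi^jb$, which lie in distinct components. The ideal generated by the $\psi^{\ell(b')}b'$ is zero in these components. So $\psi^jb$ vanishes in $B(M)$ if and only if it vanishes in $C(Q)$. By Lemma \ref{weights}(3), this means $j\ge h$.

The last assertion follows from the universal property of $\K(M)$, since $P_0^hF(0)\neq0$ for finite $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
\textbf{Degree zero.} We first show that each side of the equivalence implies
\begin{equation}\tag{$*$}\label{zero}
\psi\text{ is the identity on }\P(0),\qquad\text{and}\qquad M^0=0\text{ or }h<\infty.
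\end{equation}
This is clear if (a) and (b) hold. Suppose that $\alpha:\K(M)\to S(\P,W)$ is an isomorphism. On $\K(M)^0$ we have $\psi=P_0=\mathrm{id}$. For $w\in W^0$, the equality $\psi w=w$ forces $w=0$, by comparing weights. So $W$ is connected, $\K(M)^0$ is the initial algebra $\P(0)$, and $\psi$ is the identity on it. It follows that $\K(0)=\P(0)$.

The morphism $\K(M)^0\to\K(0)$ induced by $M\to0$ is then a morphism between initial algebras, so it is injective. It kills the image of $M^0$, so this image is zero. Proposition \ref{embed} now gives \eqref{zero}.

\textbf{The canonical surjection.} Assume \eqref{zero}. Then $M^0$ maps to zero in $\K(M)$, so Theorem \ref{structure} gives a surjection
$$\pi:S(\P,Q)\longrightarrow C(Q)/(\psi^{\ell(b)}b:\ell(b)<\infty)\cong\K(M).$$
By Lemma \ref{weights}, its kernel lies in weights $\ge2$, and it is zero if and only if (a) holds and $\ell(b)\ge h$ for every even $b$. By Lemma \ref{cyclic}, the even part of $\ker P_0$ has as a basis the elements $P_0^{\ell(b)-1}\tilde b$, for $b$ even and of finite length. So, given \eqref{zero}, the condition on lengths is equivalent to (b).

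Thus $\pi$ is bijective if and only if (a) and (b) hold. It remains to show that $\pi$ is injective whenever an isomorphism $\alpha$ exists.

\textbf{Indecomposables.} For a graded $\P$-algebra $A$, let $A^{(2)}$ be the span of the $\mu(a_1,\dots,a_n)$ with at least two arguments of positive degree. If $V$ is connected, then $S(\P,V)^{(2)}$ is the part of weight $\ge2$, and $S(\P,V)^+/S(\P,V)^{(2)}=\P(1)\otimes V$.

The map $\pi$ is onto and its kernel lies in $S(\P,Q)^{(2)}$. Therefore $f=\alpha\pi$ induces an isomorphism of left $\P(1)$-modules
$$f_1:\P(1)\otimes Q\to\P(1)\otimes W.$$
Let $\bar f:S(\P,Q)\to S(\P,W)$ be the morphism that extends $f_1|_Q$. It preserves weights, and it has an inverse, namely the morphism that extends $f_1^{-1}|_W$. If $z\ne0$ has lowest weight component $z_n$, then the weight $n$ component of $f(z)$ is $\bar f(z_n)\neq0$. Hence $f$ is injective, and so is $\pi$.
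\end{proof}

\section{Proof of Theorem \ref{pbw}}\label{proofC}
In this section, we first prove that regularity makes $\theta$ bijective for free Frobenius modules, and then we pass to all Frobenius modules.

\begin{note}
Let $Z$ be an odd space and $X$ an even space. Let $X_0,X_1,\dots$ be copies of $X$, and write $x_j\in X_j$ for the copy of $x\in X$. The \emph{free} Frobenius module on $Z\oplus X$ is
$$W=Z\oplus X_0\oplus X_1\oplus\cdots,\qquad\phi x_j=x_{j+1}.$$
By the universal property, $E(W,\phi)=C(Z\oplus X_0)$.
\end{note}

\begin{lemm}\label{freecase}
If $\star$ is regular, then $\theta_W$ is bijective for every free Frobenius module $W$.
\end{lemm}
\begin{proof}
For $k\ge0$, set
$$A_k=C(Z\oplus X_0\oplus\dots\oplus X_k)/(\psi X_0,\dots,\psi X_{k-1}).$$
Let $e_k:C(W)\to A_k$ be the morphism that fixes $Z,X_0,\dots,X_k$ and sends $x_j$ to $\psi^{j-k}x_k$ for $j>k$. In particular, $e_0$ is the projection onto $E(W,\phi)$.

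We claim that if $e_k(f)=0$, and if $f'$ is the component of $f$ of highest weight in $X_k$, then $e_{k+1}(f')=0$.

Let $g:A_k\to A_{k+1}$ be the morphism that fixes $Z,X_0,\dots,X_{k-1}$ and sends $x_k$ to $x_k+x_{k+1}$. Let $\rho$ be the endomorphism of $A_{k+1}$ given by Definition \ref{regular}, with $T=Z\oplus X_0\oplus\dots\oplus X_k$. Since $\psi x_k=0$ in $A_{k+1}$, we have
$$ge_k(x_j)=\psi^{j-k}x_{k+1}=\rho e_{k+1}(x_j)\qquad\text{for }j>k.$$
So $ge_k$ and $\rho e_{k+1}$ agree on all generators except the $x_k$, which they send to $x_k+x_{k+1}$ and to $x_k$ respectively. The algebra $A_{k+1}$ is graded by the weight in $X_k$. If $f'$ has weight $r$ in $X_k$, the component of weight $r$ of $ge_k(f)=0$ is therefore $\rho e_{k+1}(f')$. As $\rho$ is injective, the claim follows.

Now choose a complement $H$ to the ideal $(\psi W)$ in $C(W)$ that is homogeneous for the weights in $Z,X_0,X_1,\dots$. Since $\theta_W$ is onto, induction on $n$ shows that $e_0$ maps the part of $H$ of weight $\le n$ onto $F_n$. It thus suffices to show that $e_0$ is injective on $H$.

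Suppose that $0\ne f\in H$ and $e_0(f)=0$. Choose $k$ such that $f$ involves only $Z,X_0,\dots,X_{k-1}$. Applying the claim $k$ times gives a non-zero $f''\in H$, involving only these variables, with $e_k(f'')=0$. The obvious morphism $A_k\to L(W)$ sends $e_k(f'')$ to the class of $f''$. So $f''\in H\cap(\psi W)=0$, a contradiction.
\end{proof}

\begin{lemm}\label{jacobi}
If $\theta_W$ is bijective for every free Frobenius module $W$, then $\theta_V$ is bijective for every Frobenius module $V$.
\end{lemm}
\begin{proof}
Let $C_{\le n}$ be the part of $C(V)$ of weight at most $n$. Let $J_n(V)\subset C_{\le n}$ be the span of the elements
\begin{equation}\label{gens}
\mu(v_1,\dots,v_m,\psi v-\phi v),\qquad m+q\le n.
\end{equation}
The union $J$ of the $J_n(V)$ is the kernel of $C(V)\to E(V,\phi)$. The weight $n$ components of the elements of $J_n(V)$ form the weight $n$ part of the ideal $(\psi V)$.

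The map $\theta_V$ is injective if and only if, for all $n$, the weight $n$ component of every element of $J\cap C_{\le n}$ lies in $(\psi V)$. By induction on $n$, this is equivalent to the equalities $J\cap C_{\le n}=J_n(V)$. These are in turn equivalent to
\begin{equation}\label{jac}
J_n(V)\cap C_{\le n-1}=J_{n-1}(V)\qquad\text{for all }n.
\end{equation}

Let $W$ be the free Frobenius module on the superspace $V$, and let $i:V\to W$ be the linear inclusion. Let $r:W\to V$ be the morphism of Frobenius modules with $ri=\mathrm{id}$. Take $z\in J_n(V)\cap C_{\le n-1}$ and write it as a sum of elements \eqref{gens}. Replace each of them by $\mu(iv_1,\dots,iv_m,\psi iv-\phi iv)$. This gives $\tilde z\in J_n(W)$ with $C(r)\tilde z=z$.

The terms containing $\phi$ have weight less than $n$. So the weight $n$ component of $\tilde z$ is the image under $C(i)$ of that of $z$, which is zero. By \eqref{jac} for $W$, we get $\tilde z\in J_{n-1}(W)$. Hence $z\in J_{n-1}(V)$, and \eqref{jac} holds for $V$.
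\end{proof}

\begin{note}\label{G}
Let $G$ be the unstable submodule of $\F[t]$ spanned by the $t^{q^j}$, where $|t|=1$ in (S1) and $|t|=2$ in (S2). As Frobenius modules, $G$ and its submodule $P_0G$ are both free on one even generator.
\end{note}

\begin{proof}[Proof of Theorem \ref{pbw}]
Lemmas \ref{freecase} and \ref{jacobi} show that (1) implies (2).

Assume (2), and let $N\to M$ be a monomorphism. It has a linear retraction, and $L$ is a functor on superspaces, so $L(N)\to L(M)$ is injective. Hence $\gr\K(N)\to\gr\K(M)$ is injective. The filtrations are exhaustive and bounded below, so (3) follows.

Assume (3), and let $T$ and $X$ be as in Definition \ref{regular}. Regard $T$ as an unstable module with trivial action, concentrated in degrees $1$ and $2$. By Proposition \ref{KE}, the functor $\K$ takes the inclusion
\begin{equation}\label{test}
T\oplus(P_0G\otimes X)\subset T\oplus(G\otimes X)
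\end{equation}
to the endomorphism $\rho$ of $C(T\oplus X)/(\psi T)$. This proves (1).

Finally, suppose that every $\P(n)$ is finite-dimensional. Clearly (2) implies (4). Assume (4), and let $M$ be connected and of finite type. Let $M'$ be the same graded vector space with trivial action, so that $L(M)=\K(M')$. Then $\theta_M$ is a surjection between spaces of the same finite dimension in each degree, so it is bijective. As above, $\K$ then preserves the monomorphism \eqref{test} when $T$ and $X$ are finite-dimensional. Passing to filtered colimits gives (1).
\end{proof}

\begin{rema}
The passage to $\gr_I$ in Theorem \ref{structure} cannot be avoided. If $h\ge2$, there is no natural isomorphism $B(M)\cong\K(M)$, even of graded vector spaces and for connected reduced $M$. Indeed, $P_0G\subset G$ induces zero on $Q$, hence on $B$ in positive degrees. On $\K$, it sends the generator to $\psi t\ne0$.
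\end{rema}

\section{Examples and applications}
In this section, we apply the three theorems to operads considered in \cite{I1,I2}. We write $\Sym$ for the free (graded) commutative unital algebra, and $\bar S^a(M)$ for the weight $a$ part of $\Sym(M)/(m^q:m\in M)$. For $q=2$, this is the exterior power $\Lambda^aM$.

\begin{ex}\label{monoid}
Let $\Gamma$ be a commutative monoid and $d\in\Gamma$. Let $\P=\uCom\circ\F[\Gamma]$ be the operad of commutative unital algebras on which $\Gamma$ acts by endomorphisms, and let $\star=(\cdot\,;d,\dots,d)$. This includes $\uCom$. It also includes the operads $\uCom\circ\D$, $\uCom\circ\D^{\pm}$ and $\uCom\circ Q_s\D$ of \cite{I1}, for which $\Gamma$ is $\mathbb N$, $\mathbb Z$ and $\mathbb Z/s$ respectively, generated by $d$.

Here $\psi a=(da)^q$ and $S(\P,V)=\Sym(\F[\Gamma]\otimes V)$. So $\star$ is weakly central, of infinite height. By Theorem \ref{free}, $\K(M)$ is free if and only if $M$ is connected and reduced.

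For $\P=\uCom$ and $M=F(n)$, $n\geq1$, in (S2), we recover the classical fact that $U(F(n))$ is a free graded commutative algebra \cite{SE}. The generators are given by $QM$ and not by $\Sigma\Omega M$. For instance, $\beta P^1\beta\iota_2$ is non-zero in $QF(2)$ but zero in $\Sigma\Omega F(2)$.

The map $\rho$ is the tensor product of an identity map with the endomorphism $\gamma x\mapsto(d\gamma x)^q$ of $\Sym(\F[\Gamma]\otimes X)$. So $\star$ is regular if and only if multiplication by $d$ is injective on $\Gamma$. This holds for the four operads above. For $\Gamma=\{1,d\}$ with $d^2=d$, every $M$ embeds in $\K(M)$, and yet $\K$ does not preserve monomorphisms.
\end{ex}

The operad $\Lev_q$ of \cite[\S5]{I2} is the suboperad of $\uCom\circ\D$ generated by $\star$. For $q=2$ it is the operad of level algebras of \cite{CL}. It has as a basis the operations $(\cdot\,;d^{i_1},\dots,d^{i_n})$ with $\sum_jq^{-i_j}=1$. Indeed, composing with $\star$ preserves this equality. Conversely, if the equality holds and $n>1$, the number of maximal exponents is divisible by $q$, so the operation comes from one of smaller arity by composing with $\star$.

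\begin{prop}
The generator of $\Lev_q$ is weakly central and regular, and has infinite height. Hence $K^\star_{\Lev_q}(M)$ is free if and only if $M$ is connected and reduced. For every $M$, there is a natural isomorphism of unstable modules
$$\gr K^\star_{\Lev_q}(M)\cong\bigoplus_{\sum_ia_iq^{-i}=1}\bar S^{a_0}(M)\otimes\bar S^{a_1}(M)\otimes\bar S^{a_2}(M)\otimes\cdots,$$
where $(a_i)$ runs over the finitely supported sequences in $\mathbb N$.
\end{prop}
\begin{proof}
Give $d^iv$ the mass $q^{-i}$, and let masses add under products. Then $S(\Lev_q,V)$ is the mass one part of $\Sym(\bigoplus_id^iV)$. By Example \ref{monoid}, $\star$ is weakly central and $h=\infty$.

For $T\subset V$, the $\Lev_q$-ideal generated by $\psi T$ is spanned by the products $w\cdot(d^{i+1}t)^q$, with $t\in T$ and $w$ a monomial of mass $1-q^{-i}$. This is the mass one part of the corresponding ideal for $\uCom\circ\D$. So the map $\rho$ for $\Lev_q$ is the mass one part of the map $\rho$ for $\uCom\circ\D$, and it is injective.

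Taking $T=V=M$ identifies $L(M)$ with the displayed sum, since $a_0\le1$. We conclude by Theorems \ref{free} and \ref{pbw}.
\end{proof}

\begin{ex}
The truncation $T_r\Lev_q$ is the quotient of $\Lev_q$ by the basis elements having an exponent greater than $r$. Its generator is weakly central. Since $\psi^kx=(d^kx)^{q^k}$, it has height $r+1$. So the free unstable algebra on $M$ is a free $T_r\Lev_q$-algebra if and only if every even element of $\ker P_0$ lies in $P_0^rM$. The module $F(0)\oplus G/P_0^{r+1}G$ satisfies this condition, and it is neither connected nor reduced.
\end{ex}

We end with an operation that is not weakly central. Let $q=2$, and let $\MagCom$ be the free operad on one commutative binary operation $\star$.

\begin{prop}
For every $M\in\U$, the algebra $\gr K^\star_{\MagCom}(M)$ is the free commutative non-associative algebra on $M$ subject to the identity $a\star a=0$. The algebra $K^\star_{\MagCom}(F(1))$ is not a free $\MagCom$-algebra.
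\end{prop}
\begin{proof}
By Proposition \ref{KE}, the algebra described in the statement is $L(M)$. By Lemma \ref{jacobi}, it suffices to show that $\theta_W$ is bijective for a free Frobenius module $W$.

Choose a basis of $W$ made of elements $x_j$, with $x$ running over a basis of $X$. Let $N$ be the set of non-planar rooted binary trees with leaves labelled by this basis, in which the two branches at each internal vertex are different labelled trees. The map $\phi$ acts injectively on $N$ through the labels. For $a,b\in N$, define $a\star b$ by grafting if $a\ne b$, and put $a\star a=\phi a$.

This makes $\F N$ a commutative algebra in which $\psi=\phi$ is an endomorphism. So there is a morphism $E(W,\phi)\to\F N$, and it sends the product encoded by a tree of $N$ to that tree. These products are therefore linearly independent in $E(W,\phi)$. They also span $L(W)$, so those with at most $n$ leaves form a basis of $F_n$. Thus $\theta_W$ is bijective.

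For $W=F(1)$, the leaves are labelled by the degrees $1,2,4,\dots$. Counting trees gives the dimensions $1,1,1,2,3,5$ for $K^\star_{\MagCom}(F(1))=C(\F x)$ in degrees $1$ to $6$. For $S(\MagCom,\F x)$ the dimensions are $1,1,1,2,3,6$. So condition (a) of Theorem \ref{free} fails.
\end{proof}

\end{document}
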